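# Higher signatures of Cheeger spaces and the exit-path category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every higher signature that is a homotopy invariant of closed smooth manifolds is a stratified homotopy invariant of Cheeger spaces. This replaces the C\*-algebraic hypothesis of Albin, Leichtnam, Mazzeo and Piazza by one that is necessary and sufficient. We then obtain a larger family of invariants. If the fundamental groups of the strata satisfy the Farrell–Jones conjecture, the image of the L-class in the homology of the exit-path category is a stratified homotopy invariant. For toric varieties and for reductive Borel–Serre compactifications of Hilbert modular varieties, this is the whole L-class.

## 1. Introduction

A *pseudomanifold* here is a compact $n$-dimensional topologically stratified pseudomanifold with a triangulation in which the skeleta are subcomplexes. This includes the PL and Thom–Mather ones [Go]. We write $X_i$ for the union of the $i$-dimensional strata. A map $X\to Y$ is *stratified* if it sends each $X_i$ into $Y_i$. Stratified homotopies are homotopies through such maps.

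A *Cheeger space* is an oriented Thom–Mather pseudomanifold admitting a self-dual mezzoperversity. It has an L-class $L(X)\in H_*(X;\mathbb Q)$; see §2.

### Known results

Let $f:X\to Y$ be an orientation-preserving stratified homotopy equivalence, and let $r:Y\to B\Gamma$ classify the universal cover. The equality $r_*f_*L(X)=r_*L(Y)$ was known in two cases.

* For Cheeger spaces, Albin, Leichtnam, Mazzeo and Piazza [ALMP] proved it when $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is rationally injective. This hypothesis is the strong Novikov conjecture. See [AP, Li] for later C\*-algebraic developments.
* For IP-spaces, a subclass of Witt spaces, Banagl, Laures and McClure [BLM] proved it when the L-theory assembly map is rationally injective. Their method also applies to Witt spaces. It builds on [FM] and on ideas outlined in [CSW, We].

A recent preprint [OAI] announces a finitely generated group for which the first hypothesis fails. We do not use that result.

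### New results

Let $\Gamma$ be any discrete group. Call $\alpha\in H^m(B\Gamma;\mathbb Q)$ a *Novikov class* if $\langle\alpha,r_*L(M)\rangle$ is an oriented homotopy invariant of closed smooth manifolds $M$ with a map $r:M\to B\Gamma$.

**Theorem A.** *Let $f:X\to Y$ be an orientation-preserving stratified homotopy equivalence of Cheeger spaces. For every map $r:Y\to B\Gamma$ and every Novikov class $\alpha$,*
$$\langle\alpha,r_*f_*L(X)\rangle=\langle\alpha,r_*L(Y)\rangle .$$

Manifolds are Cheeger spaces, so the hypothesis on $\alpha$ cannot be weakened. Thus the Novikov conjecture for Cheeger spaces is equivalent to the classical one, class by class. The strong Novikov conjecture makes every class a Novikov class, so Theorem A contains the Novikov theorem of [ALMP]. It also applies, for *every* $\Gamma$, to products of classes of degree at most two. These are Novikov classes by work of Connes–Gromov–Moscovici and Mathai; see [HS].

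For the second theorem, let $\operatorname{Exit}(Y)\subset\operatorname{Sing}(Y)$ be the exit-path ∞-category. Its homotopy category $\Pi(Y)$ is the stratified analogue of the fundamental groupoid. The inclusion into $\operatorname{Sing}(Y)$ is a weak homotopy equivalence [Lu, A.6.4, A.9.4], so there is a natural map
$$c:Y\longrightarrow B\Pi(Y).$$
The map $Y\to B\pi_1Y$ factors through $c$.

A *Farrell–Jones group* is a group satisfying the full Farrell–Jones conjecture. This class is closed under subgroups and finite products. It contains hyperbolic, CAT(0), virtually solvable, arithmetic and mapping class groups [Lü].

**Theorem B.** *Let $f$ be as in Theorem A. Suppose that the fundamental group of each connected stratum of $Y$ is a Farrell–Jones group. Then*
$$c_*f_*L(X)=c_*L(Y)\quad\text{in }H_*(B\Pi(Y);\mathbb Q).$$
*More generally, under this hypothesis on the strata, $c_*f_*L(f^*F)=c_*L(F)$ for every stratified homotopy equivalence of pseudomanifolds and every self-dual constructible complex $F$ of real sheaves on $Y$.*

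There is no hypothesis on $\pi_1Y$, which can be any finitely presented group.

**Corollary C.** *Let $f$ be as in Theorem A. Then $f_*L(X)=L(Y)$ in each of these cases:*

1. *$Y$ is a compact toric variety, stratified by orbits.*
2. *$Y$ is a Cheeger space that is the reductive Borel–Serre compactification associated with a neat arithmetic group. This includes all neat Hilbert modular groups of fields of degree at least two.*

In the toric and Hilbert modular cases $\pi_1Y$ is finite, so the higher signatures of [ALMP, BLM] reduce to the ordinary signature.

Both theorems follow from one unconditional statement, Theorem 9. We do not prove the classical Novikov conjecture. The principle that stratified rigidity is governed by the fundamental groups of strata and links comes from Browder–Quinn and Weinberger; see [We].

## 2. Self-dual complexes and L-classes

Let $k$ be $\mathbb Q$ or $\mathbb R$. Let $D_c(X)$ be the derived category of bounded complexes of $k$-sheaves whose cohomology is locally constant of finite rank on each stratum. It is preserved by Verdier duality $D$ [Bo, V.8].

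A *$d$-dimensional form* on $F$ is a symmetric morphism $F\otimes F\to\omega_X[-d]$. Since $X$ is compact, this is the same as a symmetric functional
$$\tau:H^d(X;F\otimes F)\to k.$$
We call $(F,\tau)$ *self-dual* if the adjoint $F\to DF[-d]$ is an isomorphism.

**Lemma 1.**

(a) *Let $f:Z\to W$ be a stratified homotopy equivalence of locally compact Hausdorff spaces with partitions $(Z_i)$, $(W_i)$. If $E$ is bounded with locally constant cohomology on each $W_i$, then $f^*:H^*(W;E)\to H^*(Z;f^*E)$ is bijective.*

(b) *Let $f:X\to Y$ be a stratified homotopy equivalence of pseudomanifolds, and let $(F,\tau)$ be self-dual in $D_c(Y)$. Then $(f^*F,\tau\circ(f^*)^{-1})$ is self-dual. Up to isometry it depends only on the stratified homotopy class of $f$.*

*Proof.* Let $\Phi$ be a stratified homotopy, and let $p$ be the projection along $[0,1]$. The cohomology of $\Phi^*E$ is constant along the fibres of $p$. Proper base change gives $p^*Rp_*\Phi^*E\cong\Phi^*E$. Hence $\Phi_0^*E\cong\Phi_1^*E$, naturally in $E$ and compatibly with tensor products and with pullback on cohomology.

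Apply this to the two composites of $f$ with a homotopy inverse. We obtain (a) and the fact that $f^*:D_c(Y)\to D_c(X)$ is an equivalence. The same observation gives the last assertion of (b).

The object $DF[-d]\in D_c(Y)$ represents $E\mapsto H^d(Y;E\otimes F)^*$. So $(F,\tau)$ is self-dual exactly when the map
$$\operatorname{Hom}(E,F)\to H^d(Y;E\otimes F)^*$$
defined by $\tau$ is bijective for all $E\in D_c(Y)$. This condition is preserved by $f^*$. ∎

Now let $F$ be self-dual and constructible for some triangulation of a compact polyhedron $X$. Let $g:X\to S^m$ be continuous, with $m\ge1$. Call $p\in S^m$ *regular* if $Rg_*F$ has locally constant cohomology of finite rank near $p$. Generic points are regular for PL maps, and for smooth maps on a Whitney stratified set for which $F$ is constructible.

At a regular point, $H^*(g^{-1}p;F)$ has a nonsingular $(d-m)$-dimensional form. Write $\operatorname{sign}(g,p)$ for its signature, taken to be zero unless $4\mid d-m$.

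The next lemma lets us pass between smooth and PL maps. It is a form of the topological invariance announced in [CSW]. The proof adapts Gromov's proof of Novikov's theorem [Gr].

**Lemma 2.** *The number $\operatorname{sign}(g,p)$ depends only on the homotopy class of $g$.*

*Proof.* Assume $4\mid d-m$. We may assume $m$ is odd, passing otherwise to $X\times S^1\to S^m\times S^1\to S^{m+1}$.

There is a closed surface with a flat symplectic bundle of nonzero twisted signature [Me]. Let $(\Sigma,\mathcal V)$ be the product of $(m-1)/2$ copies. Then $\operatorname{sign}(\Sigma;\mathcal V)\ne0$, and $\Sigma\times\mathbb R$ embeds as an open subset of a small ball in $S^m$.

Put $W_g=g^{-1}(\Sigma\times\mathbb R)$, with its proper projection $h_g:W_g\to\mathbb R$. A *cut* is a continuous function $h:W_g\to\mathbb R$ with $|h-h_g|<1$, together with a regular point $a$ for $Rh_*(F\otimes g^*\mathcal V)$. Its signature is that of the stalk at $a$. PL approximation provides cuts for all $a$ outside a discrete set.

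Two cuts $(h,a)$ and $(h,b)$ have the same signature. Indeed, by duality, the image of the cohomology over $[a,b]$ is a Lagrangian in the difference of the two stalk forms. If $(h,a)$ and $(h',b)$ are cuts with $b>a+10$, interpolate convexly between $h$ on $\{h_g\le a+3\}$ and $h'$ on $\{h_g\ge b-3\}$. This realizes both cuts by one function. Comparing any two cuts with a distant third shows that all cuts have the same signature $s(g)$.

Fix a cut $(h,a)$ with $|h-h_g|<1/2$, and let $g'$ be sufficiently close to $g$. On $\{|h_{g'}-a|\le3\}$ we have $|h-h_{g'}|<1$, and $g,g'$ are homotopic as maps to $\Sigma\times\mathbb R$. Interpolate between $h$ on $\{|h_{g'}-a|\le2\}$ and $h_{g'}$ on $\{|h_{g'}-a|\ge3\}$. This gives a cut for $g'$ with the same stalk form. So $s$ is locally constant in $g$, and hence homotopy invariant.

Finally let $p$ be regular. After composing $g$ with a homeomorphism isotopic to the identity, $Rg_*F$ is constant on a ball containing $\Sigma\times\mathbb R$. Then $(h_g,0)$ is a cut. The Künneth formula gives
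$$s(g)=\pm\operatorname{sign}(g,p)\operatorname{sign}(\Sigma;\mathcal V),$$
with a sign depending only on dimensions. ∎

Thom's construction [CS, Ba] defines $L_m(F)\in H_m(X;\mathbb Q)$ by
$$\langle g^*\iota,L_m(F)\rangle=\operatorname{sign}(g,p),$$
where $\iota$ is the orientation class of $S^m$. This formula applies when $2m>\dim X+1$. For other $m$ one first multiplies $X$ by a large sphere. By Lemma 2, PL and smooth maps give the same class. The PL description shows that $L(F)$ is additive, vanishes on algebraically null-cobordant complexes, and commutes with simplicial pushforward.

For oriented $X$, let $SD(X)$ consist of the $n$-dimensional self-dual real complexes $F\in D_c(X)$ such that:

* $F|_{X_n}\cong\mathbb R$, with the form given by the orientation;
* on a stratum of codimension $q\ge2$, the stalk cohomology lies in degrees $0,\dots,\lfloor(q-1)/2\rfloor$.

We use three published facts. A Thom–Mather pseudomanifold is Cheeger exactly when $SD(X)\neq\emptyset$ [ABLMP, Prop. 4.3]. The class $L(F)$ is independent of $F\in SD(X)$ [Ba]. This class is $L(X)$, and it agrees with the analytic L-class [ALMP, §6].

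By Lemma 1, an orientation-preserving stratified homotopy equivalence pulls $SD(Y)$ back into $SD(X)$.

An object of $SD(Y)$ need not be defined over $\mathbb Q$. For a Hilbert modular surface, the required Lagrangians are irrational eigenlines. This matters because the classical Novikov conjecture concerns $\mathbb Q\Gamma$ rather than $\mathbb R\Gamma$. The following lemma removes the difficulty.

**Lemma 3.** *Let $Y$ be a Cheeger space. There are a self-dual complex $F_{\mathbb Q}\in D_c(Y)$ over $\mathbb Q$ and an integer $a>0$ such that*
$$L(F_{\mathbb Q})=aL(Y),\qquad L(f^*F_{\mathbb Q})=aL(X)$$
*for every $f$ as in Theorem A.*

*Proof.* Triangulate $Y$ and choose $(F,\tau)\in SD(Y)$. Represent $F$ by a functor $s\mapsto F_s$ from the face poset to bounded complexes of finite-dimensional vector spaces [KS, §8.1]. Represent $\tau$ by a symmetric functional on cellular $n$-cochains that vanishes on coboundaries. Represent the normalization by $0$-cocycles $e_s\in F_s$ over the regular part.

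After choosing bases, these data consist of finitely many real numbers. They define an object of $SD(Y)$ provided the following conditions hold.

* The identities for complexes, chain maps and functoriality hold, and $\tau$ is symmetric and kills coboundaries.
* The map $F_s\to F_t$ is a quasi-isomorphism when the open simplices lie in one stratum, and the stalk vanishing conditions hold.
* The classes $[e_s]$ are compatible bases of $H^*(F_s)$ over the regular part, and $\tau(e_s\otimes e_s)=1$ on each positively oriented $n$-simplex.
* For each $s$, the pairing of $F_s$ with the compactly supported cellular cochains of its open star is perfect on cohomology.

These are equations and rank conditions. Hence they form a Boolean combination of polynomial equations over $\mathbb Z$. By Tarski's theorem there is a solution in real algebraic numbers. It lies in a number field $\mathbb F$ with $a>0$ real embeddings. Every real embedding of $\mathbb F$ takes this solution to an object of $SD(Y)$.

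Let $F_{\mathbb Q}$ be the solution regarded as a complex over $\mathbb Q$, with form $\operatorname{Tr}_{\mathbb F/\mathbb Q}\circ\tau$. It is self-dual because the trace form is nonsingular. The complex $F_{\mathbb Q}\otimes\mathbb R$ is an orthogonal sum over the archimedean places of $\mathbb F$.

Each real place contributes $L(Y)$, and its pullback contributes $L(X)$, by Banagl's independence theorem. At a complex place, multiplication by $i$ reverses the sign of the form. That summand and its pullback therefore have zero L-class. ∎

## 3. L-theory of a diagram of groupoids

From now on all limits and colimits are homotopy limits and colimits, and **all spectra are rationalized**. We use the L-spectrum of a $k$-linear stable ∞-category with duality [C+]. Since $\frac12\in k$, quadratic and symmetric structures agree. We need three standard properties.

* Its homotopy groups are the rationalized cobordism groups of Poincaré objects.
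* A thick subcategory closed under duality and its Verdier quotient give a fibre sequence of L-spectra [C+, II, §4.4].
* For perfect modules over the algebra of a groupoid $G$, it is naturally Ranicki's L-spectrum of $kG$. We denote this by $\mathbb L(G)$. Decorations are rationally irrelevant.

Put $\mathbb H(Z)=Z_+\wedge\mathbb L(1)$. Then
$$\pi_d\mathbb H(Z)=\bigoplus_{j\in\mathbb Z}H_{d-4j}(Z;\mathbb Q).$$
The assembly map $A:\mathbb H(Z)\to\mathbb L(\Pi_1Z)$ is the unique natural transformation that is the identity for a point [WW]. Here $\Pi_1$ is the fundamental groupoid.

Regard a finite simplicial complex $K$ as its poset of nonempty simplices. A *diagram* $(K,G)$ consists of groupoids $G_s$ with compatible functors $G_s\to G_t$, $x\mapsto x|_t$, for $t\subset s$. A morphism $u:(K,G)\to(K',G')$ is a simplicial map together with compatible functors $G_s\to G'_{us}$.

Let $I=I(K,G)$ have objects $(s,x)$ with $x\in G_s$. A morphism $(s,x)\to(t,y)$ is an inclusion $t\subset s$ together with a morphism $x|_t\to y$. Let $\mathcal P(K,G)$ be the category of perfect functors from $I$ to the derived ∞-category of $k$. It is the thick subcategory generated by the functors
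$$P_{s,x}=k\operatorname{Hom}_I((s,x),-).$$
Define a symmetric bilinear functor by
$$\beta(C,C')=\operatorname{colim}_I(C\otimes C').$$

**Lemma 4.** *There is a duality $D$ on $\mathcal P(K,G)$ with $\beta(C,C')=\operatorname{RHom}(DC,C')$. Left Kan extension $u_!$ along a morphism of diagrams preserves this duality.*

*Proof.* The category of objects under $(s,x)$ is equivalent to the reversed poset of faces of $s$. Hence
$$\beta(P_{s,x},C')=\operatorname{colim}_{t\subset s}C'(t,x|_t).$$
So $DP_{s,x}=\lim_{t\subset s}P_{t,x|_t}$ exists and is perfect. It follows that $D$ exists on all perfect objects.

The functor $u_!$ commutes with $D$ exactly when $\beta(C,u^*E)\to\beta(u_!C,E)$ is an equivalence for all $C,E$. For $C=P_{s,x}$ this is the map
$$\operatorname{colim}_{t\subset s}E(ut,u(x|_t))\to\operatorname{colim}_{t'\subset us}E(t',(ux)|_{t'}).$$
It is an equivalence by cofinality, since for each $t'$ the poset $\{t\subset s:ut\subset t'\}$ has a largest element.

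For trivial groupoids, the functor $F\mapsto(s\mapsto F_s^*)$ identifies $K$-constructible complexes with $\mathcal P(K,1)^{\mathrm{op}}$ [KS, §8.1]. It identifies $\beta$ with $R\Gamma(|K|;F\otimes F')^*$, and hence $D$ with Verdier duality. So $DDC\to C$ is an equivalence in this case. In general, $P_{s,x}$ is obtained by $u_!$ from $(\Delta^s,1)$, where $\Delta^s$ is the complex of faces of $s$. Biduality therefore holds for all generators. ∎

A $d$-dimensional Poincaré object is thus an object $C$ with a symmetric class in $H_d\beta(C,C)$ inducing $DC[d]\simeq C$. Write $\mathbb L(K,G)$ for the resulting L-spectrum.

The next proposition is a version of the description of homology by cycles due to Quinn and Ranicki. For constant $G$, compare [R2, §14] and [Wo].

**Proposition 5.** *There is an equivalence $\mathbb L(K,G)\simeq\operatorname{colim}_{s\in K^{\mathrm{op}}}\mathbb L(G_s)$, natural in $(K,G)$.*

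*Proof.* For a subcomplex $K_0$, extension by zero embeds $\mathcal P(K_0,G)$ in $\mathcal P(K,G)$. Restriction to the complement of $I(K_0,G)$ preserves perfect objects and has a fully faithful left adjoint. It therefore identifies the Verdier quotient with the perfect functors on that complement.

*Step 1: for a constant groupoid $H$, the map $\mathbb L(\Delta^s,H)\to\mathbb L(H)$ is an equivalence.*

Choose a vertex $v$ of $s$. It suffices to show that $\mathcal P(\Delta^s,H)/\mathcal P(v,H)$ has zero L-theory. Pair each face $r$ not containing $v$ with $r\cup v$. This identifies the quotient with a category of arrows $C_1\to C_0$, where $C_1(r)=C(r\cup v)$ and $C_0(r)=C(r)$.

Let $\mathcal M$ consist of the arrows that are equivalences, and let $\mathcal N$ consist of those with $C_0=0$. Then $\operatorname{RHom}(\mathcal N,\mathcal M)=0$. Every $C$ lies in a unique triangle $N\to C\to M$ with $N\in\mathcal N$ and $M\in\mathcal M$.

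Suppressing objects of $H$ from the notation, $\mathcal M$ is generated by the $P_{r\cup v}$, and $\mathcal N$ by the cofibres $N_r$ of $P_r\to P_{r\cup v}$. By the formula in Lemma 4, $DP_{r\cup v}$ is an iterated extension of shifts of the $N_{r'}$, $r'\subset r$, each occurring once. Induction on $r$ gives $D\mathcal M=\mathcal N$.

If $C$ is Poincaré, uniqueness of the triangle gives $DM[d]\simeq N$. Also $\operatorname{RHom}(DM,M)=0$. Thus $C\to M$ is a null-cobordism.

*Step 2: the comparison map.*

Let $T(K)$ be the poset of pairs $t\subset s$, with $(t,s)\le(t',s')$ when $t\subset t'\subset s'\subset s$. There are natural maps
$$\operatorname{colim}_{K^{\mathrm{op}}}\mathbb L(G_s)\longleftarrow\operatorname{colim}_{T(K)}\mathbb L(\Delta^t,G_s)\longrightarrow\mathbb L(K,G).$$
The projection $T(K)\to K^{\mathrm{op}}$ is cofinal, since its comma categories are the contractible posets $T(\Delta^s)$. With Step 1, this shows that the left map is an equivalence. By Step 1 and naturality, the right map is an equivalence for a constant diagram on a simplex.

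*Step 3: induction.*

Let $s$ be a maximal simplex of $K$. Consider the square
$$\begin{array}{ccc}(\partial\Delta^s,G_s)&\to&(\Delta^s,G_s)\\ \downarrow&&\downarrow\\ (K\setminus\{s\},G)&\to&(K,G).\end{array}$$
It becomes a pushout under $\mathbb L(-,-)$, because both horizontal Verdier quotients are the perfect $kG_s$-modules. It also becomes a pushout under $(K,G)\mapsto\operatorname{colim}\mathbb L(G_t)$, because both horizontal cofibres are $(\Delta^s/\partial\Delta^s)\wedge\mathbb L(G_s)$. Induct on the number of simplices. ∎

In particular $\mathbb L(K,1)\simeq\mathbb H(|K|)$. A $d$-dimensional self-dual $K$-constructible complex therefore has a class $\ell(F)\in\pi_d\mathbb H(|K|)$. Let $\ell_m(F)$ be its component in $H_m$, taken to be zero unless $4\mid d-m$.

**Lemma 6.** *There are rational constants $\lambda_{d,m}$, independent of $K$ and $F$, such that $L_m(F)=\lambda_{d,m}\ell_m(F)$.*

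*Proof.* For trivial groupoids, $u_!$ corresponds to $Ru_*$. So $F\mapsto L_m(F)$ induces a linear map
$$\bigoplus_jH_{d-4j}(|K|;\mathbb Q)\to H_m(|K|;\mathbb Q)$$
that is natural for simplicial maps. By simplicial approximation it is natural for all continuous maps.

The transposes of its components are additive rational cohomology operations on $H^m$. For $m>0$ these correspond to primitive elements of $H^*(K(\mathbb Z,m);\mathbb Q)$, which are the multiples of the fundamental class. For $m=0$ the same conclusion follows by mapping to finite discrete sets. Thus the map is a multiple of the projection to $H_m$. ∎

## 4. Straightening a stratified homotopy equivalence

Triangulate a pseudomanifold $X$ by a complex $K$ in which the skeleta are full subcomplexes. Label each vertex by the dimension of its stratum. This defines a simplicial map
$$\rho=(t_0,\dots,t_n):X\to\Delta^n.$$
Every point has join coordinates $x=\sum t_ix_i$. Here $x_i\in X_i$ is defined, and depends continuously on $x$, wherever $t_i>0$. The point $x$ lies in $X_i$ for the largest $i$ with $t_i>0$.

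Define
$$U_i^X=\{t_i>0\},\qquad X[i]=\{t_i=\max_j t_j\}.$$
For a face $\sigma$ of $\Delta^n$, let $U_\sigma^X$ and $X[\sigma]$ be the intersections of these sets over $i\in\sigma$. Raising each $t_i$ with $i\in\sigma$ linearly to $\max_jt_j$, and renormalizing, is a stratified deformation retraction of $U_\sigma^X$ onto $X[\sigma]$.

Call a stratified map $f:X\to Y$ *blocked* if $f(X[i])\subset Y[i]$ for all $i$. The next lemma is close in spirit to the comparison of links and homotopy links by Douteau and Waas [DW].

**Lemma 7.** *Every stratified map is stratified homotopic to a blocked map. Two blocked maps that are stratified homotopic are homotopic through blocked maps. Consequently, a stratified homotopy equivalence can be deformed so that it restricts to stratified homotopy equivalences $X[\sigma]\to Y[\sigma]$ for all $\sigma$.*

*Proof.* Call a stratified map *weakly blocked* if it sends each $X[i]$ into $U_i^Y$.

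For $0<\epsilon\le1$, let $r_\epsilon:Y\to Y$ replace each $t_j$ by $\min(t_j,\epsilon)$ and renormalize. These maps are blocked, $r_1$ is the identity, and $r_\epsilon$ sends $\{t_i\ge\epsilon\}$ into $Y[i]$. So composing with $r_\epsilon$, for small $\epsilon$, turns any compact family of weakly blocked maps into blocked maps. It does not change the blocked homotopy class of a blocked map. It therefore suffices to produce weakly blocked maps and homotopies.

For $\mu\in(0,1]^n$, let $h_\mu:X\to X$ multiply $t_j$ by $\mu_1\cdots\mu_j$ and renormalize. These maps are stratified, and $h_{(1,\dots,1)}$ is the identity.

Let $\Phi$ be a stratified homotopy. The set
$$O_i=\{x:\Phi_b(x)\in U_i^Y\text{ for all }b\in[0,1]\}$$
is an open neighbourhood of $X_i$. On the compact set $X[i]$ we have $t_i\ge1/(n+1)$. Hence $h_\mu|_{X[i]}$ extends continuously to $\mu_{i+1},\dots,\mu_n\in[0,1]$, and it takes values in $X_i$ when $\mu_{i+1}=0$. By compactness we can choose $\nu_1,\dots,\nu_n\in(0,1]$ successively so that
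$$h_\mu(X[i])\subset O_i\quad\text{whenever }\mu_j\ge\nu_j\text{ for }j\le i\text{ and }\mu_{i+1}\le\nu_{i+1}.\tag{1}$$
For $i=n$ the inclusion always holds. Thus every $\Phi_bh_\nu$ is weakly blocked. Taking $\Phi$ constant proves the first assertion.

Now suppose $\Phi_0$ and $\Phi_1$ are blocked. Move $\mu$ from $(1,\dots,1)$ to $\nu$ by lowering $\mu_n$ first, then $\mu_{n-1}$, and so on. Consider the stage at which $\mu_j$ is being lowered.

* If $i<j$, the coordinate $t_i$ is multiplied by the largest factor, namely $1$. So $h_\mu(X[i])\subset X[i]$.
* If $i\ge j$, then (1) applies.

Hence $\Phi_0h_\mu$ and $\Phi_1h_\mu$ stay weakly blocked along this path. Together with $\Phi_bh_\nu$ they give the required homotopy.

For the last assertion, apply the first two to $f$, to a homotopy inverse, and to their composites. ∎

## 5. The invariance theorem

A *cover* of a compact polyhedron $X$ will mean a family $(Z_v)$ with union $X$, consisting either of open sets or of compact subpolyhedra. It is indexed by the vertices of a finite simplicial complex $J$ containing its nerve. Put $Z_\sigma=\bigcap_{v\in\sigma}Z_v$. A *map of covers* is a continuous map $f$ together with a simplicial map $u$ such that $f(Z_v)\subset Z'_{uv}$.

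Since $X\simeq\operatorname{colim}Z_\sigma$, Proposition 5 and the assembly maps of the $Z_\sigma$ give a homomorphism
$$A_Z:\pi_d\mathbb H(X)\to\pi_d\operatorname{colim}_\sigma\mathbb L(\Pi_1Z_\sigma)=\pi_d\mathbb L(J,\Pi_1Z).$$
It is natural for maps of covers.

We next describe $A_Z\ell(F)$ in a way that is natural for continuous maps. For a locally compact polyhedron $W$ and a PL constructible complex $E$, put
$$C(W;E)=\operatorname{colim}_{Q\subset W\text{ compact}}R\Gamma(Q;E)^*.$$
Compact subpolyhedra are cofinal and have finite-dimensional cohomology. Consequently $C(W;E)^*=R\Gamma(W;E)$, and the cup product dualizes to a symmetric diagonal
$$C(W;E\otimes E)\to C(W;E)\otimes C(W;E).$$
A continuous map $f:W'\to W$ with $f^*E$ constructible induces a map $C(W';f^*E)\to C(W;E)$ compatible with the diagonals. Since $k$ is a field, equivalences can be checked after dualizing.

For $z\in Z_\sigma$, let $\widetilde Z_{\sigma,z}$ be the universal cover of the component of $z$, realized as the space of path classes ending at $z$. Define a functor on $I=I(J,\Pi_1Z)$ by
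$$\mathbf C_Z(E)(\sigma,z)=C(\widetilde Z_{\sigma,z};E).$$
The map $\operatorname{colim}_I\mathbf C_Z(E)\to C(X;E)$ is an equivalence. Indeed, its dual expresses descent for covering spaces followed by Mayer–Vietoris.

A form $\tau$ on $F$ therefore gives a symmetric class on $\mathbf C_Z(F)$, namely its image under
$$H_dC(X;F\otimes F)\cong H_d\operatorname{colim}_I\mathbf C_Z(F\otimes F)\to H_d\beta(\mathbf C_Z(F),\mathbf C_Z(F)).$$
A map of covers $(f,u)$ induces a map
$$u_!\mathbf C_Z(f^*F)\longrightarrow\mathbf C_{Z'}(F).\tag{2}$$
If the forms satisfy $\tau_{f^*F}\circ f^*=\tau_F$, then (2) carries one symmetric class to the other, by naturality of the diagonal.

**Lemma 8.** *For complexes constructible with respect to the strata, (2) is an equivalence in each of these cases:*

1. *$u$ is the identity, and each $f:Z_\sigma\to Z'_\sigma$ is a stratified homotopy equivalence.*
2. *$f$ is the identity of $X$, $Z$ is the cover by open vertex stars of $K$, $Z'=U^X$, and $u=\rho$.*

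*Proof.* In case 1, the two categories $I$ are equivalent. The lifted maps of universal covers are stratified homotopy equivalences, so Lemma 1(a) applies.

In case 2, evaluate at $(\sigma,z)$. The comma category that computes $u_!$ is equivalent to the poset of lifts to $\widetilde U^X_{\sigma,z}$ of the open stars $\operatorname{st}(s)$ with $\rho(s)\supset\sigma$, ordered by inclusion. These lifts form an open cover closed under nonempty finite intersections. The dual of (2) is the descent equivalence for this cover. ∎

**Theorem 9.** *Let $f:X\to Y$ be a stratified homotopy equivalence of pseudomanifolds, and let $F\in D_c(Y)$ be self-dual over $k$. Put*
$$\delta=f_*\ell(f^*F)-\ell(F).$$
*Then $A_{U^Y}(\delta)=0$.*

*Proof.* Let $E$ be a self-dual constructible complex on $X$ or $Y$. Open stars are contractible, and $C(\operatorname{st}(s);E)=E_s^*$. So for the cover by stars, $\mathbf C_{\mathrm{st}}(E)$ is the Poincaré object that defines $\ell(E)$. Thus $A_{\mathrm{st}}\ell(E)=[\mathbf C_{\mathrm{st}}(E)]$. By Lemma 4 and Lemma 8(2), $\mathbf C_U(E)$ is Poincaré and
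$$A_U\ell(E)=[\mathbf C_U(E)].\tag{3}$$

By Lemmas 1 and 7 we may assume that $f$ is blocked and restricts to stratified homotopy equivalences $X[\sigma]\to Y[\sigma]$. Let $Z$ be the cover $(X[i])$. Both maps of covers
$$U^X\longleftarrow Z\xrightarrow{\ f\ }U^Y$$
satisfy Lemma 8(1), and both induce equivalences of categories with duality.

The left map and (3) give $A_Z\ell(f^*F)=[\mathbf C_Z(f^*F)]$. Applying the right map gives
$$A_{U^Y}f_*\ell(f^*F)=[\mathbf C_{U^Y}(F)]=A_{U^Y}\ell(F).\qquad∎$$

## 6. Proof of Theorem A

Take $k=\mathbb Q$. We first record the classical surgery argument in a form that applies to a single class.

**Lemma 10.** *A Novikov class $\alpha$ annihilates the kernel of $A:\pi_d\mathbb H(B\Gamma)\to\pi_d\mathbb L(\Gamma)$.*

*Proof.* Let $A(z)=0$. Both sides commute with filtered colimits of groups, and Novikov classes pull back to Novikov classes. So we may assume that $\Gamma$ is finitely presented.

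Choose a large $e\equiv d\pmod4$. There is a closed oriented smooth manifold $N^{e-2}$ with fundamental group $\Gamma$ such that $z$ comes from $\bigoplus_{j>0}H_{e-4j}(N;\mathbb Q)$. To obtain it, take a finite complex carrying $z$ and $\Gamma$, and take the boundary of a smooth regular neighbourhood in $\mathbb R^{e-1}$.

The smooth normal invariants of $N\times D^2$ relative to the boundary form the group $[\Sigma^2N_+,G/O]$. Extension by the identity gives normal maps $h:M\to N\times S^2$. The assignment
$$\eta(h)=\operatorname{pr}_{N*}\bigl(h_*L(M)-L(N\times S^2)\bigr)\in\bigoplus_{j>0}H_{e-4j}(N;\mathbb Q)$$
is a homomorphism and a rational isomorphism. This holds because $G/O\to BSO$ is a rational equivalence, products vanish in a suspension, and the coefficient of $p_j$ in the $j$-th Hirzebruch polynomial is nonzero.

The surgery obstruction is a homomorphism to $L_e(\mathbb Z\Gamma)$. Its image in $\pi_e\mathbb L(\Gamma)$ is the assembly of $\eta(h)$ [Wa, §§13B, 17H; R2, §18]. The map $L_e(\mathbb Z\Gamma)\to L_e(\mathbb Q\Gamma)$ is an isomorphism after inverting $2$ [R1, §3.6].

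By four-periodicity, a nonzero multiple of $z$ is therefore realized by a normal map with zero surgery obstruction. Surgery turns this map into a homotopy equivalence without changing $\eta$. Since $\alpha$ is a Novikov class, $\langle\alpha,z\rangle=0$. ∎

Apply Theorem 9 to the complex $F_{\mathbb Q}$ of Lemma 3. Map the cover $U^Y$ to the cover of $Y$ by one set, and then apply $r$. Naturality gives $A(r_*\delta)=0$. By Lemma 10, $\langle\alpha,r_*\delta_m\rangle=0$, where $m=\deg\alpha$. Lemmas 3 and 6 give
$$a\bigl(f_*L_m(X)-L_m(Y)\bigr)=\lambda_{n,m}\delta_m .$$
Since $a>0$, Theorem A follows. ∎

## 7. Proofs of Theorem B and Corollary C

Take $k=\mathbb R$. Let $\mathcal G$ be the $(2,1)$-category of groupoids whose automorphism groups are all Farrell–Jones groups. Injectivity of assembly maps need not survive a homotopy colimit, but a natural retraction does.

**Lemma 11.** *On $\mathcal G$, the assembly map $\mathbb H(BG)\to\mathbb L(G)$ has a natural retraction.*

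*Proof.* Let $\mathcal F\subset\mathcal G$ consist of the connected groupoids with finite automorphism groups.

For a Farrell–Jones group $G$, the Davis–Lück assembly map
$$\operatorname{colim}_{G/H,\ H\text{ finite}}\mathbb L(H)\to\mathbb L(G)$$
is an equivalence. Here the colimit is over the orbit category. We use that, in L-theory with $2$ inverted, finite subgroups can replace virtually cyclic ones for any coefficient ring [LR, §2].

This orbit category is equivalent to the full subcategory of $\mathcal F_{/G}$ on the faithful functors. Its inclusion has a left adjoint, given by taking images, and is therefore cofinal. Also $\mathbb L$ takes disjoint unions to sums. Hence $\mathbb L|_{\mathcal G}$ is the left Kan extension of $\mathbb L|_{\mathcal F}$.

Finite groups are rationally acyclic. So on $\mathcal F$ we have the natural transformation
$$\mathbb L(H)\to\mathbb L(1)=\mathbb H(\mathrm{pt})\xleftarrow{\ \simeq\ }\mathbb H(BH).$$
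By the universal property of Kan extension, it extends to a transformation $\mathbb L(G)\to\mathbb H(BG)$ on $\mathcal G$.

Its composite with assembly is the identity on the trivial groupoid. The functor $\mathbb H(B-)$ is left Kan extended from that groupoid, so the composite is the identity everywhere. ∎

*Proof of Theorem B.* For a face $\sigma$ of $\Delta^n$, regarded as an ordered set, let $G_\sigma$ be the groupoid of functors $\gamma:\sigma\to\Pi(Y)$ with $\gamma(i)\in Y_i$. The automorphism group of $\gamma$ is a subgroup of $\prod_{i\in\sigma}\pi_1(Y_i,\gamma(i))$. Hence $G_\sigma\in\mathcal G$. Restriction makes $(\Delta^n,G)$ a diagram.

We use the following observation. Points of one closed simplex of $Y$, listed in nondecreasing order of stratum dimension, span an affine exit simplex. So any diagram of straight exit paths inside one closed simplex commutes in $\Pi(Y)$.

A point $y=\sum t_iy_i$ of $U^Y_\sigma$ thus defines an object $(y_i)_{i\in\sigma}$ of $G_\sigma$, with straight segments as arrows. A path in $U^Y_\sigma$ gives paths in the strata $Y_i$. These form a natural isomorphism, because the moving segments fill the required squares by exit simplices. We obtain compatible functors $\Pi_1U^Y_\sigma\to G_\sigma$, and hence a map
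$$\kappa:Y\simeq\operatorname{colim}U^Y_\sigma\to\operatorname{colim}BG_\sigma\simeq BI(\Delta^n,G).$$
The last equivalence is Thomason's homotopy colimit theorem.

By Lemma 11, $\kappa_*$ equals the composite
$$\pi_d\mathbb H(Y)\xrightarrow{A_{U^Y}}\pi_d\operatorname{colim}\mathbb L(\Pi_1U^Y_\sigma)\to\pi_d\operatorname{colim}\mathbb L(G_\sigma)\to\pi_d\operatorname{colim}\mathbb H(BG_\sigma).$$
Theorem 9 gives $\kappa_*\delta=0$.

It remains to factor $c$ through $\kappa$. Let $K$ be the triangulation of $Y$, and write $\hat s$ for the barycentre of $s$. Under the identification $Y=BK$, the map $c$ is induced by the functor $K\to\Pi(Y)$, $s\mapsto\hat s$. The map $\kappa$ is induced by
$$s\mapsto\bigl(\rho(s),(\hat s_i)_{i\in\rho(s)}\bigr).$$

Consider the last-vertex functor
$$I(\Delta^n,G)^{\mathrm{op}}\to\Pi(Y),\qquad(\sigma,\gamma)\mapsto\gamma(\max\sigma).$$
Its composite with the functor inducing $\kappa$ is $s\mapsto\hat s_{\max\rho(s)}$. The segment from this point to $\hat s$ lies in one stratum, so it is invertible in $\Pi(Y)$. By the observation above, these segments form a natural isomorphism. Thus $c$ factors through $\kappa$ up to homotopy, and $c_*\delta=0$.

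Lemma 6 now gives $c_*f_*L(f^*F)=c_*L(F)$. For Cheeger spaces, take $F\in SD(Y)$, so that $f^*F\in SD(X)$. ∎

*Proof of Corollary C.* If the mapping spaces of $\operatorname{Exit}(Y)$ have contractible components, then $c$ is a homotopy equivalence. It suffices to check this condition and the hypothesis of Theorem B.

Let $y$ lie in a higher stratum $S$ than $x$. The mapping space from $x$ to $y$ is the homotopy fibre of $V\cap S\to S$, where $V$ is a small conical neighbourhood of $x$ [ØJ, §§2–3]. In a toric variety, the strata are algebraic tori. When $V\cap S$ is nonempty, this map is up to homotopy the inclusion of a subtorus. So all mapping spaces have contractible components, and the groups of the strata are free abelian. This proves case 1.

In case 2, the condition on mapping spaces is the main theorem of Ørsnes Jansen [ØJ]. The fundamental groups of the strata are arithmetic.

Finally consider a neat Hilbert modular group of a field of degree $q\ge2$. The singular strata are tori $T^{q-1}$ with link $T^q$. The monodromy on $H^1(T^q;\mathbb R)$ is diagonal in a basis $e_1,\dots,e_q$. If $q$ is odd, the space is Witt. If $q$ is even, the multiples of $e_1$ in $H^{q/2}(T^q;\mathbb R)$ form a flat Lagrangian. In both cases the space is Cheeger. The case $q=2$ of this last fact is due to Banagl and Kulkarni. ∎

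## References

* [ABLMP] P. Albin, M. Banagl, E. Leichtnam, R. Mazzeo, P. Piazza, *Refined intersection homology on non-Witt spaces*, J. Topol. Anal. 7 (2015).
* [ALMP] P. Albin, E. Leichtnam, R. Mazzeo, P. Piazza, *The Novikov conjecture on Cheeger spaces*, J. Noncommut. Geom. 11 (2017), 451–506.
* [AP] P. Albin, P. Piazza, *Stratified surgery and K-theory invariants of the signature operator*, arXiv:1710.00934.
* [Ba] M. Banagl, *The L-class of non-Witt spaces*, Ann. of Math. 163 (2006).
* [BLM] M. Banagl, G. Laures, J. McClure, *The L-homology fundamental class for IP-spaces and the stratified Novikov conjecture*, Selecta Math. 25 (2019).
* [Bo] A. Borel et al., *Intersection Cohomology*, Birkhäuser, 1984.
* [C+] B. Calmès et al., *Hermitian K-theory for stable ∞-categories* I, Selecta Math. 29 (2023); II, arXiv:2009.07224.
* [CS] S. Cappell, J. Shaneson, *Stratifiable maps and topological invariants*, J. Amer. Math. Soc. 4 (1991).
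* [CSW] S. Cappell, J. Shaneson, S. Weinberger, *Classes topologiques caractéristiques pour les actions de groupes sur les espaces singuliers*, C. R. Acad. Sci. Paris 313 (1991).
* [DW] S. Douteau, L. Waas, *From homotopy links to stratified homotopy theories*, preprint, 2021.
* [FM] G. Friedman, J. McClure, *The symmetric signature of a Witt space*, arXiv:1106.4798.
* [Go] M. Goresky, *Triangulation of stratified objects*, Proc. Amer. Math. Soc. 72 (1978).
* [Gr] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, Progr. Math. 132, 1996.
* [HS] B. Hanke, T. Schick, *The strong Novikov conjecture for low degree cohomology*, Geom. Dedicata 135 (2008).
* [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
* [Li] M. Liu, *C\*-algebraic higher signature on non-Witt space*, arXiv:2106.12804.
* [LR] W. Lück, H. Reich, *The Baum–Connes and the Farrell–Jones conjectures in K- and L-theory*, Handbook of K-theory, 2005.
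* [Lü] W. Lück, *Assembly maps*, arXiv:1805.00226.
* [Lu] J. Lurie, *Higher Algebra*, Appendix A.
* [Me] W. Meyer, *Die Signatur von lokalen Koeffizientensystemen und Faserbündeln*, Bonner Math. Schriften 53, 1972.
* [OAI] OpenAI, *A torsion-free counterexample to reduced Baum–Connes injectivity*, preprint, September 2026.
* [ØJ] M. Ørsnes Jansen, *The stratified homotopy type of the reductive Borel–Serre compactification*, arXiv:2012.10777.
* [R1] A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Princeton, 1981.
* [R2] A. Ranicki, *Algebraic L-theory and Topological Manifolds*, Cambridge, 1992.
* [Wa] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., AMS, 1999.
* [We] S. Weinberger, *The Topological Classification of Stratified Spaces*, Chicago, 1994.
* [WW] M. Weiss, B. Williams, *Assembly*, LMS Lecture Notes 227, 1995.
* [Wo] J. Woolf, *Witt groups of sheaves on topological spaces*, arXiv:math/0510196.
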